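# Robust exponential attractors for nonlinear elastic waves: a short proof that includes the critical case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bocanegra-Rodríguez, Nunes Monteiro and Seminario-Huertas recently constructed a robust family of exponential attractors for a damped Lamé system with variable, possibly degenerate, coefficients and subcritical nonlinearity. We give a short proof of their theorem from elementary energy estimates. The attractor is obtained from a decreasing sequence of finite unions of balls with regular centres. Invariance, finite dimension, regularity, exponential attraction and Hölder dependence all follow from this one construction. The proof also covers critical nonlinearities, a case they left open.

## 1. The result

Let $\Omega\subset\mathbb R^3$ be a bounded smooth domain. For $u=u(x,t)\in\mathbb R^3$, consider

$$
\rho u_{tt}+\alpha u_t+A_\lambda u+f(u)=b,\qquad u|_{\partial\Omega}=0, \tag{1}
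$$

where $A_\lambda u=-\operatorname{div}\big(\lambda(\operatorname{div}u)I+\mu(\nabla u+\nabla u^\top)\big)$. We make the following assumptions.

**(A1)** $\alpha>0$ and $b\in L^2(\Omega)^3$. The functions $\rho\in C^1(\overline\Omega)$ and $\mu\in C^2(\overline\Omega)$ are positive.

**(A2)** $f=g+h$, where $g=\nabla G$ with $G\in C^2(\mathbb R^3)$, and $h(u)=(h_i(u_i))_{i=1}^3$ with $h_i\in C^2(\mathbb R)$. For some $1\le p<3$,

$$
|Dg(u)|\le C(1+|u|^{p-1}),\qquad |h_i''(s)|\le C(1+|s|).
$$

For some $M,m_f>0$, the potential $\Phi(u)=G(u)+\sum_i\int_0^{u_i}h_i$ satisfies

$$
\Phi(u)\ge -M|u|^2-m_f,\qquad f(u)\cdot u-\Phi(u)\ge -M|u|^2-m_f .
$$

**(A3)** Let $\underline\mu=\min\mu$ and $\mu_2=\frac12\max_{x,i,j}|\partial_i\partial_j\mu|$. Let $\sigma_1$ be the first Dirichlet eigenvalue of $-\Delta$. Fix constants $\Lambda,\mu_1\ge0$ with $2M+6\mu_2+\mu_1<\underline\mu\sigma_1$. The coefficient $\lambda$ ranges over

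$$
\mathcal L=\big\{\lambda:\ \|\lambda\|_{C^{0,1}(\overline\Omega)}\le\Lambda,\quad \lambda+\mu\ge0,\quad |\nabla\mu|^2\le\mu_1(\lambda+\mu)\big\}.
$$

Write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2$. Put $V=H_0^1(\Omega)^3$ and

$$
\mathcal H^{-1}=L^2\times V',\qquad \mathcal H^0=V\times L^2,\qquad \mathcal H^1=(H^2\cap V)\times V,
$$

with norms $\|(u,v)\|_s^2=\|(-\Delta)^{(s+1)/2}u\|^2+\|(-\Delta)^{s/2}v\|^2$ for $s=-1,0,1$. The embeddings $\mathcal H^1\subset\mathcal H^0\subset\mathcal H^{-1}$ are dense and compact, and

$$
\|x\|_0^2\le\|x\|_{-1}\|x\|_1. \tag{2}
$$

We write $d_s$ for the symmetric Hausdorff distance in $\mathcal H^s$. The one-sided distance $\operatorname{dist}$ and the fractal dimension $\dim_F$ are taken in $\mathcal H^0$.

**Theorem.** *Assume (A1)–(A3). For each $\lambda\in\mathcal L$, equation (1) generates a continuous semigroup $S_\lambda(t)$ on $\mathcal H^0$. There are compact sets $\mathcal M_\lambda\subset\mathcal H^0$ and constants $C,\nu>0$, $\tau\in(0,1)$ such that the following hold for all $\lambda,\lambda'\in\mathcal L$ and $t\ge0$.*

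1. *$S_\lambda(t)\mathcal M_\lambda\subset\mathcal M_\lambda$, $\ \dim_F\mathcal M_\lambda\le C$, and $\|x\|_1\le C$ on $\mathcal M_\lambda$.*
2. *$\operatorname{dist}(S_\lambda(t)x,\mathcal M_\lambda)\le C(1+\|x\|_0)^Ce^{-\nu t}$ for every $x\in\mathcal H^0$.*
3. *$d_0(\mathcal M_\lambda,\mathcal M_{\lambda'})\le C\|\lambda-\lambda'\|_{L^\infty}^\tau$.*
4. *$S_\lambda(t)$ has a global attractor $\mathcal A_\lambda\subset\mathcal M_\lambda$, equal to the unstable set of the set of equilibria. Moreover, $\operatorname{dist}(\mathcal A_{\lambda'},\mathcal A_\lambda)\to0$ as $\lambda'\to\lambda$ in $L^\infty$.*

### Previous results

For constant coefficients, the global attractor and its upper semicontinuity were obtained in [2]. The best result for (1) is that of [1], whose main theorem is Theorem 6.10. It concerns a family $\{\lambda_\delta\}_{\delta\in[0,1]}\subset\mathcal L$ with $\|\lambda_\delta-\lambda_0\|_{L^\infty}\le\delta$. This is hypothesis (H8) there, with $\mu_1^*$ as our $\mu_1$. The theorem gives exponential attractors of uniformly bounded dimension that contain the global attractors and are Hölder continuous at $\delta=0$. It assumes in addition that

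$$
h\equiv0,\quad \rho\equiv1,\quad p\ge2,\quad \mu\in C^3,\quad g\in C^2\ \text{ with }\ |D^2g(u)|\le C(1+|u|^{p-2}). \tag{3}
$$

The proof in [1], the only one I know of, uses a modified Lamé operator and its fractional powers, a splitting of the solution, and a regularity bootstrap whose length tends to infinity as $p\to3$. It then invokes the robustness theorem and the transitivity of exponential attraction from [11].

General methods can shorten individual stages of that argument. Quasi-stability gives exponential attractors whose dimension is finite in a weaker norm [4, §7.9], or which are invariant only under a discrete time step [7]. A regular exponentially attracting set can be obtained by the splittings of Conti and Pata [5] or, for the scalar critical equation, of Pata and Zelik [13]. The resulting route still has three stages: find a regular attracting set, apply a robustness theorem on it, and return to the whole space by transitivity.

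### What is new

We replace these three stages by a single recursion, formula (13) below. The proof uses no splitting, bootstrap, modified operator, transitivity lemma or abstract theorem on exponential attractors.

The result is also stronger. The choice $\mathcal M_{\lambda_\delta}$ gives [1, Theorem 6.10], and our theorem contains Theorems 4.3, 5.5 and 6.17 of [1] as well. None of the assumptions (3) is needed, so the critical case, left open in [1, Remark 5.15], is settled. The Hölder estimate holds between any two coefficients in $\mathcal L$.

The energy estimates use known techniques. In particular, the use of the dissipation integral and of time differences in Lemma 2 follows the quasi-stability method of Chueshov and Lasiecka [4]. Rescaling one fixed finite net is an idea of Efendiev, Miranville and Zelik [9, 10]; see also [6]. The passage to continuous time is that of [8].

The observation behind the simplification is that, by density, the net can be chosen *more regular than the phase space*. The construction can then start from an ordinary absorbing ball, and it produces the regularity itself.

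## 2. Preliminaries

Constants $c,C>0$ never depend on $\lambda\in\mathcal L$. We often drop the subscript $\lambda$.

Besides the Sobolev embeddings, we use three textbook facts.

**(F1)** Let $A$ be a second-order divergence-form system on $\Omega$ with Lipschitz coefficients, satisfying the Legendre–Hadamard condition. If $u\in V$ and $Au\in L^2$, then $u\in H^2$ and $\|u\|_{H^2}\le C_A(\|Au\|+\|\nabla u\|)$ [12, Theorem 4.18].

**(F2)** Let $\mathbb E$ be skew-adjoint on a Hilbert space, and let $\mathbb F$ be Lipschitz on bounded sets. Then $U'=\mathbb EU+\mathbb F(U)$ has unique maximal mild solutions. They depend continuously on the data and are global if they remain bounded. If $U(0)\in D(\mathbb E)$, then $U$ is $C^1$, is continuous with values in $D(\mathbb E)$, and solves the equation classically [3, §4.3].

**(F3)** If a compact set attracts all bounded sets under a continuous semigroup, then it contains a global attractor. This attractor is the union of all bounded complete trajectories [14, Chapter I]; see also [7, Theorem 2.3].

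**Coercivity.** Let $a(u,v)=\langle Au,v\rangle$. This is a symmetric form on $V$, bounded uniformly in $\lambda$. For $u\in C_c^\infty(\Omega)^3$, with summation over repeated indices,

$$
\partial_iu_j\,\partial_ju_i=(\operatorname{div}u)^2+\partial_i\partial_j(u_iu_j)-2\operatorname{div}(u\operatorname{div}u).
$$

Multiplying by $\mu$ and integrating by parts gives

$$
a(u,u)=\int_\Omega\Big[\mu|\nabla u|^2+(\lambda+\mu)(\operatorname{div}u)^2+2(\operatorname{div}u)\,u\cdot\nabla\mu+u_iu_j\,\partial_i\partial_j\mu\Big].
$$

By the definition of $\mathcal L$, the two middle terms sum to at least $-\mu_1|u|^2$. The last term is at least $-6\mu_2|u|^2$. By (A3), Poincaré's inequality and density,

$$
a(u,u)-2M\|u\|^2\ge c\|\nabla u\|^2\qquad(u\in V). \tag{4}
$$

**Elliptic regularity.** Fact (F1) applies because $\mu|\xi|^2|\eta|^2+(\lambda+\mu)(\xi\cdot\eta)^2\ge\underline\mu|\xi|^2|\eta|^2$. Its constant is locally uniform on $\mathcal L$ for the sup norm, since

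$$
\|(A_\lambda-A_{\lambda'})u\|\le C\|\lambda-\lambda'\|_{L^\infty}\|u\|_{H^2}+C\|\nabla u\|.
$$

As $\mathcal L$ is compact in that norm, the constant is uniform. Together with (4), this shows that $\|Au\|$ and $\|u\|_{H^2}$ are uniformly equivalent on $D(A)=H^2\cap V$.

**The nonlinearity.** We have $|Df(u)|\le C(1+|u|^2)$, $V\subset L^6$ and $L^{6/5}\subset V'$. Put $q=6/(4-p)\in[2,6)$. For $u,v$ in a bounded subset of $V$ and $w=u-v$, Hölder's inequality gives

$$
\|f(u)-f(v)\|\le C\|\nabla w\|,\qquad \|f(u)-f(v)\|_{V'}\le C\|w\|,\qquad \|g(u)-g(v)\|\le C\|w\|_{L^q}. \tag{5}
$$

The operator $(u,v)\mapsto(v,-\rho^{-1}Au)$, with domain $\mathcal H^1$, is skew-adjoint on $\mathcal H^0$ for the equivalent norm $\big(a(u,u)+(\rho v,v)\big)^{1/2}$. So (F2) applies to (1), with $U=(u,u_t)$. We do all computations for data in $\mathcal H^1$. The integrated estimates in $\mathcal H^0$ and $\mathcal H^{-1}$ extend to data in $\mathcal H^0$ by density.

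## 3. Energy estimates

**Lemma 1.** *The solution with $U(0)=x\in\mathcal H^0$ is global, and*

$$
\|U(t)\|_0^2\le C(1+\|x\|_0^4)e^{-ct}+C,\qquad \int_0^\infty\|u_t\|^2\,dt\le C(1+\|x\|_0^4).
$$

*Proof.* Put

$$
E=\tfrac12(\rho u_t,u_t)+\tfrac12a(u,u)+\int_\Omega\Phi(u)-(b,u)+C_0,\qquad J=(\rho u_t,u)+\tfrac\alpha2\|u\|^2 .
$$

By (A2) and (4), a large $C_0$ gives $c\|U\|_0^2\le E\le C(1+\|U\|_0^4)$. Hence $|J|\le CE$. The equation gives $E'=-\alpha\|u_t\|^2$. Using (A2) and (4) again,

$$
J'+E=\tfrac32(\rho u_t,u_t)-\tfrac12a(u,u)-\int_\Omega\big(f(u)\cdot u-\Phi(u)\big)+C_0\le C\|u_t\|^2+C.
$$

For small $\varepsilon>0$, the function $\Psi=E+\varepsilon J$ therefore satisfies $E/2\le\Psi\le2E$ and $\Psi'\le-\frac\varepsilon2\Psi+C$. This proves the first bound and global existence. The second bound follows by integrating $E'$. ∎

**Lemma 2.** *For each $r>0$ there are $C,\gamma>0$ such that, for $\|x\|_0,\|y\|_0\le r$, $\ \lambda,\lambda'\in\mathcal L$ and $t\ge0$,*

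$$
\|S_\lambda(t)x-S_{\lambda'}(t)y\|_{-1}\le Ce^{Ct}\big(\|x-y\|_{-1}+\|\lambda-\lambda'\|_{L^\infty}\big), \tag{6}
$$

$$
\|S_\lambda(t)x-S_\lambda(t)y\|_0\le Ce^{-\gamma t}\|x-y\|_0+Ce^{Ct}\|x-y\|_{-1}. \tag{7}
$$

*If also $x\in\mathcal H^1$, then*

$$
\|S_\lambda(t)x\|_1+\|\partial_tS_\lambda(t)x\|_0\le Ce^{-\gamma t}\|x\|_1+C. \tag{8}
$$

*Proof.* Let $u,v$ be the two solutions, $w=u-v$ and $W=(w,w_t)$. By Lemma 1, both solutions stay in a ball of $\mathcal H^0$ determined by $r$, so (5) applies.

*Proof of (6).* Let $\delta=\|\lambda-\lambda'\|_{L^\infty}$, $A=A_\lambda$ and $z=\rho w_t+\alpha w$. Then

$$
z_t+Aw=k:=f(v)-f(u)+(A_{\lambda'}-A_\lambda)v,\qquad \|k\|_{V'}\le C(\|w\|+\delta).
$$

Multiplication by $\rho^{\pm1}$ is bounded on $V'$. So, by (4), the quantity $Y=\langle z,A^{-1}z\rangle+(\rho w,w)$ is equivalent to $\|W\|_{-1}^2$. It satisfies

$$
\tfrac12Y'=\langle k,A^{-1}z\rangle-\alpha\|w\|^2\le C(Y+\delta^2).
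$$

Gronwall's inequality gives (6).

*Proof of (7).* Now $\lambda'=\lambda$. Write $h(u)-h(v)=\Theta w$, where $\Theta=\int_0^1Dh(v+sw)\,ds$ is a diagonal matrix. It is $C^1$ in time with values in $L^2$, because $u$ and $v$ are continuous in $H^2\subset C(\overline\Omega)$ and $C^1$ in $V$. Put $\beta=\|u_t\|+\|v_t\|$. By (A2), $\|\Theta\|_{L^3}\le C$ and $\|\Theta_t\|_{L^{3/2}}\le C\beta$. Hence

$$
|(\Theta w,w)|\le C\|\nabla w\|\,\|w\|,\qquad |(\Theta_tw,w)|\le C\beta\|W\|_0^2 .
$$

Fix $\kappa$ large and $\varepsilon>0$ small, with $\varepsilon\max\rho\le\alpha/2$, so that

$$
Z=\tfrac12\big[(\rho w_t,w_t)+a(w,w)+(\Theta w,w)+\kappa\|w\|^2\big]+\varepsilon(\rho w_t,w)
$$

is equivalent to $\|W\|_0^2$. The equation for $w$ gives

$$
\begin{aligned}
Z'={}&-\alpha\|w_t\|^2+\varepsilon(\rho w_t,w_t)-\varepsilon a(w,w)+\tfrac12(\Theta_tw,w)\\
&+(\kappa-\varepsilon\alpha)(w,w_t)-(g(u)-g(v),w_t)-\varepsilon(f(u)-f(v),w).
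\end{aligned}
$$

The first line is at most $(-c+C\beta)\|W\|_0^2$. By (5), the second is at most $C\|W\|_0\|w\|_{L^q}$. Since $q<6$, we have $\|w\|_{L^q}\le\eta\|\nabla w\|+C_\eta\|w\|$ for every $\eta>0$. Young's inequality then gives, for some $\gamma>0$,

$$
Z'\le(-2\gamma+C\beta^2)Z+C\|w\|^2 .
$$

By Lemma 1, $\int_0^\infty\beta^2\,dt\le C$. So Gronwall's inequality yields

$$
\|W(t)\|_0\le Ce^{-\gamma t}\|W(0)\|_0+C\sup_{0\le s\le t}\|w(s)\|. \tag{9}
$$

Bounding the last term by (6) proves (7).

*Proof of (8).* Apply (9) to the solutions $u(\cdot+\ell)$ and $u$, where $\ell>0$. Their data lie in a ball determined by $r$, and we decrease $\gamma$ if necessary. Since $u_t$ is bounded in $L^2$, we have $\|u(s+\ell)-u(s)\|\le C\ell$. Dividing by $\ell$ and letting $\ell\to0$ gives

$$
\|U_t(t)\|_0\le Ce^{-\gamma t}\|U_t(0)\|_0+C.
$$

By (1), $\|\rho u_{tt}+Au\|\le C$. Elliptic regularity therefore makes $1+\|U_t\|_0$ and $1+\|U\|_1$ equivalent, uniformly in time. This proves (8). ∎

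## 4. Proof of the theorem

### Step 1. One finite net

By Lemma 1, there is a ball $B=\{\|x\|_0\le R\}$ such that $\frac12B$ absorbs every bounded set, uniformly in $\lambda$. Apply Lemma 2 with $r=2R$. Choose $T$ large and then $K\ge1$, both independent of $\lambda$, so that $S=S_\lambda(T)$ satisfies, for $x,y\in2B$,

$$
Sx\in\tfrac12B,\qquad \|Sx-Sy\|_0\le\tfrac1{16}\|x-y\|_0+K\|x-y\|_{-1},\qquad \|Sx\|_1\le\tfrac12\|x\|_1+K. \tag{10}
$$

The last bound is for $x\in\mathcal H^1$. Enlarging $K$, we also have, for $x,y\in 2B$ and $0\le t\le T$,

$$
\|S_\lambda(t)x-S_{\lambda'}(t)y\|_{-1}\le K\big(\|x-y\|_{-1}+\|\lambda-\lambda'\|_{L^\infty}\big). \tag{11}
$$

The ball $B$ is precompact in $\mathcal H^{-1}$, and $B\cap\mathcal H^1$ is dense in $B$. Hence there is a finite set

$$
P\subset B\cap\mathcal H^1
$$

such that each $z\in B$ has some $\xi\in P$ with $\|z-\xi\|_{-1}\le R/(8K)$. The same $P$ serves for every $\lambda$. For such $z$ and $\xi$, any $x\in B$ and $0<s\le1$, estimate (10) gives

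$$
\|S(x+sz)-S(x+s\xi)\|_0\le s\Big(\frac{2R}{16}+\frac R8\Big)=\frac{sR}4. \tag{12}
$$

### Step 2. Nested balls

With sums of sets taken elementwise, define

$$
F_0=\{0\},\qquad F_{n+1}=F_n\cup S(F_n+2^{-n}P),\qquad B_n=F_n+2^{-n}B. \tag{13}
$$

Put $N=1+\#P$ and $R_1=2K+\max_{\xi\in P}\|\xi\|_1$. Induction with (10) gives

$$
\#F_n\le N^n,\qquad F_n\subset\tfrac12B,\qquad \|x\|_1\le R_1\ \text{ on }F_n .
$$

By (12) with $s=2^{-n}$,

$$
SB_n\subset F_{n+1}+2^{-n-2}B\subset B_{n+1}. \tag{14}
$$

We claim that $B_{n+1}\subset B_n$. It suffices to show that $F_{n+1}\subset F_n+2^{-n-1}B$. For $n=0$, this is the inclusion $F_1\subset\frac12B$. For $n\ge1$, the induction hypothesis $B_n\subset B_{n-1}$ and (14) give

$$
S(F_n+2^{-n}P)\subset SB_n\subset SB_{n-1}\subset F_n+2^{-n-1}B,
$$

which proves the claim.

Thus the sets $F_n$ increase and the sets $B_n\supset F_n$ decrease. By (14), the closed set $X_\lambda=\bigcap_nB_n\subset B$ satisfies

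$$
F_n\subset X_\lambda\subset F_n+2^{-n}B,\qquad SX_\lambda\subset X_\lambda,\qquad S^nB\subset X_\lambda+2^{-n}B. \tag{15}
$$

In particular, $X_\lambda$ is covered by at most $N^n$ balls of radius $2^{-n}R$. So it is compact, and $\dim_FX_\lambda\le\log_2N$. Each of its points is a limit of points of $\bigcup_nF_n$. By weak compactness of balls in $\mathcal H^1$, we have $\|x\|_1\le R_1$ on $X_\lambda$.

### Step 3. Assertions 1 and 2

Define

$$
\mathcal M_\lambda=\bigcup_{0\le t\le T}S_\lambda(t)X_\lambda .
$$

This set is positively invariant by (15), and uniformly bounded in $\mathcal H^1$ by (8). By (7) and (8), the map $(t,x)\mapsto S_\lambda(t)x$ is Lipschitz on $[0,T]\times X_\lambda$ in the norm of $\mathcal H^0$. Hence $\mathcal M_\lambda$ is compact and $\dim_F\mathcal M_\lambda\le1+\log_2N$. This proves assertion 1.

Let $x\in B$ and $t=nT+s$ with $0\le s<T$. By (7), $S_\lambda(s)$ is uniformly Lipschitz on $B$. So (15) gives

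$$
\operatorname{dist}(S_\lambda(t)x,\mathcal M_\lambda)\le C2^{-n}\le 2Ce^{-\nu t},\qquad \nu=\frac{\ln2}T .
$$

By Lemma 1, the orbit of an arbitrary $x\in\mathcal H^0$ is bounded by $C(1+\|x\|_0)^2$ and enters $B$ by time $C\ln(2+\|x\|_0)$. Assertion 2 follows.

### Step 4. Assertion 3

Let $\delta=\|\lambda-\lambda'\|_{L^\infty}$. The sets $\mathcal M_\lambda$ are uniformly bounded, so we may assume $0<\delta\le1$.

Let $F_n'$ be the sets (13) for $\lambda'$, and put $D_n=d_{-1}(F_n,F_n')$. Both recursions use the same $P$, so (11) gives $D_{n+1}\le K(D_n+\delta)$. Since $D_0=0$, we get $D_n\le(2K)^n\delta$. By (15),

$$
d_{-1}(X_\lambda,X_{\lambda'})\le(2K)^n\delta+C2^{-n}\qquad(n\ge0).
$$

Choose $n$ with $(4K)^{-n-1}<\delta\le(4K)^{-n}$. The right side is then at most $C\delta^\theta$, where $\theta=\ln2/\ln(4K)\in(0,\frac12]$. A further use of (11) gives $d_{-1}(\mathcal M_\lambda,\mathcal M_{\lambda'})\le C\delta^\theta$. Both sets lie in a fixed ball of $\mathcal H^1$, so (2) proves assertion 3 with $\tau=\theta/2$.

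### Step 5. Assertion 4

By assertion 2 and (F3), there is a global attractor $\mathcal A_\lambda\subset\mathcal M_\lambda$. It lies in the absorbing ball $B$, and so does the set $\mathcal N$ of equilibria.

Along a complete trajectory in $\mathcal A_\lambda$, the energy $E$ is monotone and bounded. It is therefore constant on the set of limit points as $t\to-\infty$, which is compact and invariant. By the identity $E'=-\alpha\|u_t\|^2$, that set consists of equilibria. So the trajectory approaches $\mathcal N$ as $t\to-\infty$. Conversely, a complete trajectory that approaches $\mathcal N$ as $t\to-\infty$ is bounded, and hence lies in $\mathcal A_\lambda$. Thus $\mathcal A_\lambda$ is the unstable set of $\mathcal N$.

Finally, for any $t\ge0$, each point of $\mathcal A_{\lambda'}$ has the form $S_{\lambda'}(t)y$ with $y\in\mathcal A_{\lambda'}$. Such a $y$ lies in $B$ and satisfies $\|y\|_1\le C$. Comparing $S_{\lambda'}(t)y$ with $S_\lambda(t)y$ by (2), (6) and (8) gives

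$$
\operatorname{dist}(\mathcal A_{\lambda'},\mathcal A_\lambda)\le Ce^{Ct}\|\lambda-\lambda'\|_{L^\infty}^{1/2}+\operatorname{dist}(S_\lambda(t)B,\mathcal A_\lambda).
$$

Let $\lambda'\to\lambda$, and then let $t\to\infty$. This completes the proof. ∎
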